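\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lista}[theorem]{List}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the boundary Plateau laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis and Glaudo have classified the two-dimensional cones of $\R^3$ which contain a line and are Almgren minimizing with respect to it. We give a short proof of their theorem, in its sharp form, by a single induction within the class of minimizing cones.
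\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Informal explanation of the main theorem}
Plateau's laws say that a soap film, magnified at a point away from the wire which supports it, looks like a plane, like three half-planes meeting at $120^\circ$, or like the cone over the edges of a regular tetrahedron. Suppose that we magnify instead at a point of a smooth wire, and that the film clings to the wire along its entire length. The wire becomes a line $\ell$ and the film becomes a cone containing $\ell$. The boundary Plateau laws state that this cone, if it minimizes area, is one of the following.

\begin{lista}\label{lista}\mbox{}
\begin{itemize}
\item[(a)] One half-plane bounded by $\ell$.
\item[(b)] Two half-planes bounded by $\ell$, at an angle in $[\frac{2\pi}{3},\pi]$.
\item[(c)] Three half-planes bounded by $\ell$, at mutual angles $\frac{2\pi}{3}$.
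\item[(d)] The cone over the edges of a regular tetrahedron centered at the origin, with $\ell$ passing through the midpoints of two opposite edges.
\end{itemize}
\end{lista}

\subsection{Rigorous statements}

\begin{definition}[Minimizing sets]\label{d:minimizing}
Fix a line $\ell\subset\R^3$. A \emph{deformation} in a bounded open set $V$ is a Lipschitz map $\Psi:\R^3\to\R^3$ which is the identity outside a compact subset of $V\setminus\ell$ and sends $V\setminus\ell$ into itself. A closed set $E$ of locally finite $\Ha^2$ measure is \emph{(Almgren) minimizing with respect to $\ell$} if
\begin{equation}\label{e:minimizing}
\Ha^2(E\cap V)\le\Ha^2(\Psi(E)\cap V)
\end{equation}
for every such $V$ and $\Psi$.
\end{definition}

This is the definition of \cite{DG1}, reworded to make it evident that deformations in $V$ can be composed. We keep the two standing conventions of that paper: a minimizing set is the support of the restriction of $\Ha^2$ to it, and it is rectifiable (which is automatic, see \cite[Theorem II.3]{Alm}). Enlarging $V$ adds the same quantity to both sides of \eqref{e:minimizing}. Hence, for a cone and a line through its vertex, it suffices to test \eqref{e:minimizing} with $V=B_1$.

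\begin{theorem}\label{t:main}
Let $\ell\subset\R^3$ be a line through the origin. Every closed cone $E\supset\ell$ with vertex at the origin which is minimizing with respect to $\ell$ appears in List \ref{lista}.
\end{theorem}

\subsection{Previous results}
The interior laws were proved by Taylor \cite{Tay}. The boundary problem was solved by De Lellis and Glaudo, whose paper \cite{DG1} also surveys its history. The main theorem of \cite{DG1} has a computer-assisted proof, and its list contains, besides (a)--(d), the cubical cones and the ``thin fish''. Theorem \ref{t:main} implies it. The sharp form stated here is due to the same authors \cite{DG2}, with a proof by hand which rests on several results of \cite{DG1}. The converse, that the cones (a)--(d) are minimizing, is shown in \cite{DG1} and is not discussed here.

The closest work to ours is \cite{DG2}, and we take three things from it. The first is the competitor, which pushes the walls of a convex cone onto their medial axis and is localized by a logarithmic cutoff, together with the observation that this operation should preserve minimality \cite[Sections 1.2 and 2]{DG2}. The second is the idea of simplifying a net inductively by means of medial axes. The third is the balancing identity \eqref{e:balance}. The simplifications are the following.

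\begin{itemize}
\item In \cite{DG2} the competitor serves to exclude quadrilateral and pentagonal faces. This takes a formula for the area saved, separate trigonometric arguments for the two kinds of polygon, a description of the faces for which nothing is saved, and a second competitor for those faces. A combinatorial induction then removes biangles and triangles. Here the preservation of minimality is itself the inductive step, for faces with any number of sides. We therefore only need to know that the area does not increase, and this follows from the concavity of one function.
\item The competitor is made admissible by an explicit formula, so the extension and relaxation results of \cite{DG1,DG2} are not needed.
\item The nets at which the induction stops are identified all at once, by intersecting them with meridians. We need neither the connectedness of the net, nor a count of its vertices, nor separate arguments for cycles of different lengths.
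\item The structure of the link is obtained in \cite{DG1} from the regularity theorems of Taylor and Allard and a blow-up analysis. We get it from a reflection and the same competitor.
\end{itemize}

No result of \cite{DG1}, \cite{DG2} or \cite{Tay} is used below. Apart from textbook material, we quote only the theorem of Allard and Almgren on one-dimensional varifolds (Theorem \ref{t:AA}).

\section{Plan of the paper}

The \emph{link} of a cone is its intersection with the unit sphere $\Sf$. Following \cite{DG1}, we call \emph{pins} the two points $\pm P$ of $\ell\cap\Sf$, and \emph{faces} the components of the complement of the link in $\Sf$. The proof has three parts.
\begin{itemize}
\item[(I)] The link of a minimizing cone is a finite net of great-circle arcs (Section \ref{s:nets}).
\item[(II)] If no face of the net has all its angles equal to $\frac{2\pi}{3}$, the cone is in List \ref{lista} (Section \ref{s:terminal}).
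\item[(III)] If some face does, we replace its boundary by its medial axis. The new cone is minimizing and has fewer faces, so it is in the list by induction. This forces the original cone to be in the list (Section \ref{s:induction}).
\end{itemize}
Parts (I) and (III) use the same competitor, which we construct first.

\section{Folding a convex cone}\label{s:folding}

Let $C\subset\R^3$ be an open convex polyhedral cone with $k\ge2$ closed facets $\Sigma_1,\dots,\Sigma_k$, and assume that all its dihedral angles have the same value $\alpha\in(0,\pi)$. When $k=2$ it is a wedge. In this section the origin is placed at a vertex of $C$ and need not lie on $\ell$. Let $S$ be the union of the edges of $C$ and $n_i$ the inner unit normal to $\Sigma_i$. The \emph{cells} and the \emph{medial set} of $C$ are
\[
C_i:=\{x\in\overline C:\ n_i\cdot x\le n_j\cdot x\ \text{ for all }j\}\,,\qquad M:=\bigcup_{i\ne j}C_i\cap C_j\,.
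\]
For $y\in\Sigma_i$ set
\[
g(y):=\min_{j\ne i}\frac{n_j\cdot y}{1-n_i\cdot n_j}\,.
\]
This defines a function $g\geq 0$ on $\partial C$ which is concave on each facet and vanishes exactly on $S$. If $x=y+sn_i$ with $y\perp n_i$, then $n_j\cdot x-n_i\cdot x=n_j\cdot y-s(1-n_i\cdot n_j)$. Therefore
\begin{equation}\label{e:cells}
C_i=\{y+sn_i:\ y\in\Sigma_i,\ 0\le s\le g(y)\}\,,\qquad M\cap C_i=\{y+g(y)n_i:\ y\in\Sigma_i\}\,.
\end{equation}

Fix a ball $B=B_r$ and a radial Lipschitz function $\varphi$ with $0\le\varphi\le\frac r2$ which vanishes outside $B_{r/2}$. The \emph{fold} is the map
\[
\Phi(y):=y+\min\{g(y),\varphi(y)\}\,n_i\qquad\text{for }y\in\Sigma_i\,.
\]
It fixes $S$ and $\partial C\setminus B_{r/2}$, and it sends $\partial C\cap B$ into $B$.

\begin{proposition}\label{p:fold}
Let $E$ be minimizing with respect to $\ell$, and assume that
\begin{itemize}
\item[(H1)] $E$ coincides with $\partial C$ in a neighborhood of each point of $(\partial C\setminus S)\cap B$;
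\item[(H2)] $\ell\cap\overline C\cap B\subset S$.
\end{itemize}
Then the set $\tilde E:=\big((E\setminus\partial C)\cup\Phi(\partial C)\big)\cap B$ satisfies
\begin{equation}\label{e:area}
\Ha^2(\tilde E)\le\Ha^2(E\cap B)-\Big(1-\frac{1}{2\cos\frac\alpha2}\Big)\Ha^2(\{g<\varphi\})+\frac12\int_{\partial C}|\nabla\varphi|^2\,d\Ha^2
\end{equation}
and
\begin{equation}\label{e:admissible}
\Ha^2(E\cap B)\le\Ha^2(\Psi(\tilde E))\qquad\text{for every deformation $\Psi$ in $B$.}
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{p:fold}}\mbox{}

{\bf Step 1. The slope of $g$ is at most $\tan\frac\alpha2$.} Let $y\in\Sigma_i$ and $z\in\Sigma_i\cap\Sigma_j$, where $\Sigma_j$ is adjacent to $\Sigma_i$. We have $n_i\cdot n_j=-\cos\alpha$ and $n_j\cdot y\le|y-z|\sin\alpha$. Hence
\[
g(y)\le|y-z|\tan\tfrac\alpha2\qquad\text{for every $z$ in the relative boundary of $\Sigma_i$.}
\]
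Now let $y$ be an interior point of $\Sigma_i$ at which $g$ has a gradient $\xi\ne0$, and move from $y$ in the direction $-\xi$. By concavity, $0\le g(z)\le g(y)-|\xi||y-z|$ at all the points $z\in\Sigma_i$ that we meet. We must therefore reach a boundary point $z$, and there $|\xi||y-z|\le g(y)\le|y-z|\tan\frac\alpha2$.

\medskip

{\bf Step 2. Proof of \eqref{e:area}.} The map $y\mapsto y+t(y)n_i$ has Jacobian $\sqrt{1+|\nabla t|^2}$. On $\{g\ge\varphi\}$ the Jacobian of $\Phi$ is thus at most $1+\frac12|\nabla\varphi|^2$, while on $\{g<\varphi\}$ it is at most $1/\cos\frac\alpha2$ by Step 1.

Moreover, $\Phi$ is at least two-to-one on $\{0<g<\varphi\}$. Indeed, if $y\in\Sigma_i$ lies in this set, then $x:=\Phi(y)$ belongs to $M$ and hence to a second cell $C_j$. By \eqref{e:cells}, $x=y'+g(y')n_j$ for some $y'\in\Sigma_j$. Since $g(y')=n_j\cdot x=n_i\cdot x=g(y)>0$, we have $y'\ne y$ and $|y'|=|y|$. As $\varphi$ is radial, $y'$ also lies in $\{0<g<\varphi\}$, and $\Phi(y')=x$. The area formula now gives \eqref{e:area}.

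\medskip

{\bf Step 3. Proof of \eqref{e:admissible}.} For $\eps>0$ let $t_\eps:=\min\{g,\varphi,2(g-\eps)^+\}$. The support $K$ of $t_\eps$ is a compact subset of $(\partial C\setminus S)\cap B$. The segments from $y\in K\cap\Sigma_i$ to $y+t_\eps(y)n_i$, for all $i$, form a compact subset $T$ of $(\overline C\setminus S)\cap B$, which misses $\ell$ by (H2). Choose $0<\rho<\dist(T,\ell\cup\partial B)$ so small that the sets
\[
Q_i:=\{y+sn_i:\ y\in K\cap\Sigma_i,\ |s|\le\rho\}
\]
are pairwise disjoint and meet $E$ only at $s=0$. This is possible by (H1). Define
\[
\Phi_\eps(x):=x+\Big(1-\frac{|s|}{\rho}\Big)t_\eps(y)\,n_i\qquad\text{for }x=y+sn_i\in Q_i\,,
\]
and let $\Phi_\eps$ be the identity elsewhere. This map is Lipschitz, and each $Q_i$ and its image lie within distance $\rho$ of $T$. So $\Phi_\eps$ is a deformation in $B$, and so is $\Psi\circ\Phi_\eps$.

The map $\Phi_\eps$ fixes $E\setminus\partial C$, and it agrees with $\Phi$ on $\partial C$ outside $Z_\eps:=\{g<2\eps\}\cap B$. By minimality,
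\[
\Ha^2(E\cap B)\le\Ha^2(\Psi(\tilde E))+\Ha^2\big(\Psi(\Phi_\eps(Z_\eps))\big)\,.
\]
The restrictions of $\Phi_\eps$ to the facets are Lipschitz uniformly in $\eps$, and $\Ha^2(Z_\eps)\to0$. Letting $\eps\downarrow0$ we obtain \eqref{e:admissible}. \qed

\section{Stationary nets with two pins}\label{s:nets}

From now on $\ell$ passes through the origin.

\begin{definition}\label{d:net}
A \emph{net} is a finite union $\N\subset\Sf$ of nondegenerate closed great-circle arcs which contains both pins and has the following properties.
\begin{itemize}
\item Any two arcs of $\N$ leaving a point in different directions form an angle of at least $\frac{2\pi}3$.
\item A point of $\N$ other than a pin is either an ordinary point of an arc or a \emph{triple junction}, where three arcs meet at angles $\frac{2\pi}{3}$.
\end{itemize}
The pins and the triple junctions are the \emph{vertices}, and they cut $\N$ into \emph{edges}. The \emph{angles} of a face are the openings of the sectors which it occupies at the vertices; a pin with only one edge gives an angle $2\pi$. A face is \emph{equiangular} if all its angles are $\frac{2\pi}{3}$.
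\end{definition}

A \emph{meridian} is an open half great circle with endpoints $\pm P$. If every edge of a net lies in the closure of a meridian, then the pins are the only vertices, and the net is the link of one of the cones (a), (b), (c).

The next statement is \cite[Proposition 4.3]{DG1}, of which we give a different proof. The lemma after it is a variant of the local-to-global principle for convexity of Tietze and Nakajima \cite{Tie}.

\begin{proposition}\label{p:link}
The link of a cone $E$ as in Theorem \ref{t:main} is a net.
\end{proposition}

\begin{lemma}\label{l:faces}
Let $F$ be a face of a net.
\begin{itemize}
\item[(i)] If no angle of $F$ exceeds $\pi$, the open cone over $F$ is convex.
\item[(ii)] If $\partial F$ contains a pin, every point of $F$ is joined to one of the pins by an arc of meridian contained in $F$.
\end{itemize}
\end{lemma}

We will use the following classical result.

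\begin{theorem}[Allard and Almgren {\cite[Section 3]{AA}}]\label{t:AA}
The support of a stationary integral one-dimensional varifold in $\Sf$ is a finite union of great-circle arcs.
\end{theorem}

\subsection{Proof of Proposition \ref{p:link}}\mbox{}

{\bf Step 1. Finiteness.} By the coarea formula the link $\N$ is rectifiable, has finite length, and is the support of the restriction of $\Ha^1$ to it. Let $X$ be a smooth tangent field on $\Sf$ vanishing near the pins, and let $\psi\in C^\infty_c(0,\infty)$. The flow of $Y(x):=\psi(|x|)X(\frac{x}{|x|})$ consists of deformations, so $\int_E\dv_EY\,d\Ha^2=0$. In polar coordinates this gives
\begin{equation}\label{e:stationary}
\int_\N\dv_\N X\,d\Ha^1=0\,.
\end{equation}
The identity persists if $X$ vanishes only \emph{at} the pins. Indeed, cutting $X$ off within distance $\delta$ of them changes its derivative by a bounded amount, on a portion of $\N$ whose length tends to $0$ with $\delta$.

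We now use Allard's reflection principle \cite[Section 3.2]{All}. Let $R$ be the rotation by $\pi$ about $\ell$. For an arbitrary smooth tangent field $X$, the field $X+R\circ X\circ R$ vanishes at the pins. Applying \eqref{e:stationary} to it shows that the sum of the multiplicity one varifolds of $\N$ and $R(\N)$ is stationary in all of $\Sf$. By Theorem \ref{t:AA}, $\N$ is contained in a finite graph of great-circle arcs, and we include the pins among its nodes. Testing \eqref{e:stationary} with fields tangent to one arc of the graph, we see that the indicator function of $\N$ is almost everywhere constant on that arc. So $\N$ is a union of closed arcs of the graph.

\medskip

{\bf Step 2. Angles.} Suppose that two arcs leave a point $q\in\N$ at an angle $\alpha<\frac{2\pi}3$. In a small ball $B=B_r(q)$, the cone $E$ is a finite union of half-planes bounded by the line $\R q$, and $\ell\cap B\subset\R q$. Two of the half-planes bound a wedge $C$ of opening $\alpha$, for which (H1) and (H2) hold.

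Apply Proposition \ref{p:fold} with center $q$ and $\varphi(y):=\lambda(\frac r2-|y-q|)^+$, where $0<\lambda<1$. Since $g=\tan\frac\alpha2\,\dist(\cdot,\R q)$, the set $\{g<\varphi\}$ has area at least $c\lambda$ for some $c>0$, and its coefficient in \eqref{e:area} is negative because $2\cos\frac\alpha2>1$. The integral in \eqref{e:area} is $O(\lambda^2)$. Thus $\Ha^2(\tilde E)<\Ha^2(E\cap B)$ for small $\lambda$, which contradicts \eqref{e:admissible} with $\Psi$ the identity.

Finally, if $q$ is not a pin, \eqref{e:stationary} says that the unit tangents of the arcs leaving $q$ add up to zero. Having mutual angles of at least $\frac{2\pi}3$, they are either two opposite vectors or three vectors at angles $\frac{2\pi}3$. \qed

\subsection{Proof of Lemma \ref{l:faces}}
The completion of $F$ in its path metric is a compact surface with piecewise geodesic boundary. Consider a shortest path in it which starts at a point of $F$. If it touches the boundary before its end, the first contact must be at a corner with angle larger than $\pi$, for otherwise there would be a shortcut nearby. Such corners occur only at the pins.

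In case (ii), take a shortest path from the given point to the set of corners lying at the pins. It stays in $F$ until its end, so it is a great-circle arc, and hence an arc of meridian.

In case (i), a shortest path between two points of $F$ is a great-circle arc in $F$. Its length is at most $\pi$, since a longer arc can be shortened by a small perturbation. Hence $\{tx: t\ge0,\ x\in F\}$ is convex, and so is its interior, which is the open cone over $F$. \qed

\section{Nets without equiangular faces}\label{s:terminal}

\begin{proposition}\label{p:terminal}
A net $\N$ with no equiangular face is the link of a cone in List \ref{lista}.
\end{proposition}

\begin{proof}
We may assume that some edge is \emph{oblique}, that is, not contained in the closure of a meridian. Such an edge avoids the pins, and the longitude around $\ell$ is strictly monotone along it.

\medskip

{\bf Step 1. A cycle with spokes.} Every face has a pin on its boundary, since it would otherwise be equiangular. By Lemma \ref{l:faces}(ii), no point outside $\N$ can lie on a meridian between two points of $\N$. Consequently all but finitely many meridians meet $\N$ in at most one point. In particular, two edges cannot leave a triple junction both eastward or both westward. So one leaves eastward, one westward, and the third along the meridian.

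Starting on an oblique edge and always heading east, we find a closed curve $\gamma\subset\N$ along which the longitude increases. It meets every meridian. By the previous paragraph it winds exactly once around $\ell$ and contains all the oblique edges, hence all the triple junctions. Each remaining edge is therefore a \emph{spoke}, running along a meridian from a pin to a triple junction on $\gamma$, and different spokes lie on different meridians.

It follows that each face has exactly one angle at a pin. No face is equiangular, so all the angles at the pins exceed $\frac{2\pi}3$. Each pin thus has either one spoke, or two spokes at an angle $\theta\in(\frac{2\pi}3,\pi]$.

\medskip

{\bf Step 2. Balancing.} Let $A_\pm\subset P^\perp$ be the set of unit vectors along which the spokes leave $\pm P$, and let $f_\pm$ be their sum. By Step 1 the sets $A_+$ and $A_-$ are disjoint. Along an edge $x(s)$ parametrized by arclength, $x\times\dot x$ is constant. Hence the sum of $q\times\tau$, over all the vertices $q$ and all the unit tangents $\tau$ of edges leaving $q$, is zero. The triple junctions contribute nothing, so $P\times f_+-P\times f_-=0$, that is,
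\begin{equation}\label{e:balance}
f_+=f_-\,.
\end{equation}
The length of $f_\pm$ is $1$ if there is one spoke, and $2\cos\frac\theta2<1$ if there are two. A nonzero $f_\pm$ therefore determines $A_\pm$. Since $A_+\ne A_-$, we must have $f_\pm=0$.

So $A_+$ and $A_-$ are two different pairs of opposite vectors. The spokes at each pin form a single great-circle arc, and the four triple junctions on $\gamma$ are joined alternately to $P$ and to $-P$. The four faces are then triangles with angles $\frac{2\pi}3$. They are convex by Lemma \ref{l:faces}(i), hence equilateral with side $\arccos(-\frac13)$, and $\N$ is the tetrahedral net. The great circles of two opposite sides both pass through the pins, which are thus the midpoints of those sides. This is case (d).
\end{proof}

\section{Removing a face and proof of Theorem \ref{t:main}}\label{s:induction}

Let $E$ be as in Theorem \ref{t:main}, let $F$ be an equiangular face of its link $\N$, and let $C$ be the open cone over $F$. By Lemma \ref{l:faces}(i), $C$ is a convex polyhedral cone. It is not a half-space, since $F$ would then have an angle $\pi$ at the pins. The vertices of $\N$ on $\partial F$ are exactly the corners of $F$. Thus $C$ is as in Section \ref{s:folding} with $\alpha=\frac{2\pi}3$, and (H1) and (H2) hold in every ball centered at the origin. We keep the notation of that section.

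\begin{proposition}\label{p:removal}
The cone $E':=(E\setminus\partial C)\cup M$ satisfies the assumptions of Theorem \ref{t:main}, and its link $\N'$ has fewer faces than $\N$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:removal}}
Since $S\subset M$, the set $E'$ is a finite union of closed planar sectors and contains $\ell$. The interior of each cell is joined, across its facet $\Sigma_i$, to the cone over a face other than $F$. So every face of $\N'$ contains a face of $\N$ other than $F$, and there are fewer of them.

To prove minimality, let $\Psi$ be a deformation in $B_1$. For $L>0$ we apply Proposition \ref{p:fold} with $r=2e^L$ and
\[
\varphi(y):=\min\Big\{1,\Big(1-\frac{\log|y|}{L}\Big)^+\Big\}\,,\qquad\text{so that}\quad\int_{\partial C}|\nabla\varphi|^2\,d\Ha^2=\frac{\Ha^1(\partial F)}{L}\,.
\]
If $y+sn_i\in B_1$ with $y\in\Sigma_i$ and $s\ge0$, then $s<1=\varphi(y)$. Together with \eqref{e:cells}, this gives $\tilde E\cap B_1=E'\cap B_1$. Using \eqref{e:admissible} and then \eqref{e:area}, where now $2\cos\frac\alpha2=1$, we find
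\[
\Ha^2(E'\cap B_1)-\Ha^2(\Psi(E')\cap B_1)=\Ha^2(\tilde E)-\Ha^2(\Psi(\tilde E))\le\Ha^2(\tilde E)-\Ha^2(E\cap B)\le\frac{\Ha^1(\partial F)}{2L}\,.
\]
It remains to let $L\to\infty$. \qed

\subsection{Proof of Theorem \ref{t:main}}
By Proposition \ref{p:link} the link $\N$ is a net, and we argue by induction on the number of its faces. If none of them is equiangular, Proposition \ref{p:terminal} applies. Otherwise we choose an equiangular face $F$. By Proposition \ref{p:removal} and the inductive hypothesis, $E'$ appears in List \ref{lista}.

Each $F_i:=C_i\cap\Sf$ is a convex spherical polygon. One of its sides is a side of $F$, and the others lie in $M$. Its angles at the ends of the first side are $\frac\pi3$, because $M$ bisects the angles of $F$. Its remaining corners, say $m_i$ in number, lie in $F$, where there is no pin and $\N'$ coincides with $M$. They are therefore triple junctions of $\N'$, and the angles there are $\frac{2\pi}3$. By Gauss--Bonnet the area of $F_i$ is $(2-m_i)\frac\pi3$, so $m_i\le1$.

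Suppose that $m_i=1$ for some $i$, and let $q\in F$ be the corresponding triple junction. Then $E'$ is the cone (d). The three polygons which meet at $q$ are triangles with angles $\frac\pi3,\frac\pi3,\frac{2\pi}3$, and by the spherical cosine rule their sides issuing from $q$ have length $\arccos\frac13$. These sides lie in $F$, except for their far endpoints. But one of the three edges of $\N'$ at $q$ reaches a pin at distance
\[
\tfrac12\arccos(-\tfrac13)=\arccos\tfrac1{\sqrt3}<\arccos\tfrac13\,.
\]
So $F$ contains a pin, which is absurd.

Hence every $F_i$ is a biangle, and its side in $M$ is a half great circle in $\N'$ with no pin in its interior. The link of (d) contains no half great circle, while in the links of (a), (b), (c) such an arc must join the two pins. Thus $\N'$ and $\partial F$ are both unions of closed meridians. Since $\N\subset\N'\cup\partial F$, the cone $E$ is one of (a), (b), (c). \qed

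\end{document}
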